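\documentclass[12pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\oH}{\overline{H}}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\md}{mid}
\DeclareMathOperator*{\holim}{holim}

\title{Balanced symmetry breaking and gaps between prime powers}
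\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n\geq 400$. We show that $n$ wait-free processes can divide themselves into two groups of at least $k$ members each if and only if none of the numbers $n,n-1,\dots,n-k+1$ is a prime power. This decides the solvability of all symmetric generalized symmetry breaking tasks with two output values for these $n$. We also show that no number of processes can divide itself into nine non-empty groups.
\end{abstract}
\maketitle

\section{Introduction}
Consider $n$ asynchronous processes that communicate through read/write registers, may crash, and use their identifiers only for comparisons. In the task of \emph{weak symmetry breaking}, each process outputs one of two values, and both values must occur if all $n$ processes terminate. This task is equivalent to renaming with $2n-2$ names (Gafni--Rajsbaum--Herlihy \cite{GRH06}), and it has a wait-free solution if and only if $n$ is not a prime power (Casta\~neda--Rajsbaum \cite{CR10,CR12}). Other proofs of one or both directions are given in \cite{AP16,ACHP19,Koz13,WF26}.

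A solution of weak symmetry breaking may separate just one process from the rest. Imbs, Rajsbaum and Raynal \cite{IRR11} introduced a family of tasks that ask for more. In the \emph{generalized symmetry breaking task} $\langle n,m,\ell,u\rangle$ there are $m$ output values, and each must be chosen by at least $\ell$ and at most $u$ processes. The problem of deciding which of these tasks are solvable goes back to \cite{IRR11} and to Casta\~neda--Imbs--Rajsbaum--Raynal \cite{CIRR16}. Every task with $m=2$ is of the form $\langle n,2,k,n-k\rangle$, with $k=\max(\ell,n-u)$. It is called \emph{$k$-weak symmetry breaking}. The theorem of Casta\~neda and Rajsbaum settles the case $k=1$, and it rules out all $k\geq 1$ when $n$ is a prime power. To our knowledge, the solvable cases have not been determined for any $k\geq2$.

In this paper we show that the answer is given by the distance from $n$ to the preceding prime power. Let $q(n)$ denote the largest prime power that is at most $n$. Our main result is:

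\begin{Theorem}\label{thm:main}
Let $n\geq 400$. Then $k$-weak symmetry breaking for $n$ processes is wait-free solvable if and only if
\[ k\leq n-q(n). \]
\end{Theorem}

For example, $906$ processes can guarantee $19$ members on each side, but not $20$. For each fixed $k$ the task is solvable for a set of $n$ of density one. We deduce Theorem \ref{thm:main} from a version with different lower bounds for the two groups (Theorem \ref{thm:strong}). The condition $k\leq n-q(n)$ is necessary for all $n$, and it is sufficient whenever $n\geq 28k$. This leaves finitely many pairs $(n,k)$, all with $n<400$, that we do not decide.

Increasing the number of groups has a very different effect. The \emph{$m$-slot task} $\langle n,m,1,n\rangle$ only asks that each of the $m$ values is chosen at least once.

\begin{Theorem}\label{thm:slot}
For $m\geq 9$ the $m$-slot task is not wait-free solvable for any number of processes. Hence neither is any task $\langle n,m,\ell,u\rangle$ with $m\geq 9$ and $\ell\geq 1$.
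\end{Theorem}

The impossibility statements are short consequences of the prime power case. The work lies in the solvability statement. We first write down solutions for an easier problem, in which some of the processes carry a tag. We then remove the tags by forming an affine combination of these solutions with integer coefficients. Such combinations exist in stable homotopy theory, and the Freudenthal suspension theorem turns the result back into an algorithm. The proof gives no useful bound on the number of rounds.

\begin{Remark}
Several of the ideas have predecessors. The role of the greatest common divisor of binomial coefficients was found in \cite{CR10,CR12}. Attiya and Paz \cite{AP16} pass to a smaller prime power to obtain lower bounds for renaming. Combining less symmetric solutions by a transfer, when $n$ is not a prime power, is the idea of \"Ozaydin's work \cite{Oza87} on the topological Tverberg problem. Linearizing a section problem in the metastable range is classical; see Klein--Williams \cite{KW07} and the references there. The new steps are the construction of tagged solutions with a common singular set (Sections \ref{sec:tagged} and \ref{sec:common}) and a lift of the B\'ezout identity for binomial coefficients to the sphere spectrum (Section \ref{sec:average}).
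\end{Remark}

The paper is \textbf{organized} in the following way. Section \ref{sec:model} recalls the simplicial description of wait-free algorithms, proves the necessity of our condition and gives a criterion for solvability in terms of continuous maps. In Section \ref{sec:proof} we construct a map that satisfies this criterion. Section \ref{sec:examples} derives Theorem \ref{thm:main} and contains examples. Section \ref{sec:slot} treats tasks with more than two values.

\section{Wait-free solvability}\label{sec:model}

\subsection{Symmetric labellings}
Let $[n]=\{1,\dots,n\}$ with $n\geq 2$, and let $\Delta\subseteq\R^n$ be the standard $(n-1)$-simplex. We write $\Delta_J$ for the face spanned by $J\subseteq[n]$, and $\supp x$ for the set of indices of the non-zero entries of a vector $x$. The \emph{carrier} of a subset of $\Delta$ is the smallest $J$ such that $\Delta_J$ contains it. The norm on $\R^n$ is the maximum norm.

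A \emph{shift} is an order-preserving bijection $\pi:J\to J'$ between subsets of $[n]$. Let $V_J\subseteq\R^n$ be the space of vectors that are constant on $[n]\setminus J$. Extending $\pi$ to a permutation of $[n]$ gives isomorphisms $\Delta_J\cong\Delta_{J'}$ and $V_J\cong V_{J'}$. They do not depend on the extension, and we again denote them by $\pi$. We call a subset of $\Delta$, a triangulation, a labelling or a real function \emph{symmetric} if it is invariant under all the maps $\pi:\Delta_J\to\Delta_{J'}$. A map $f$ from a symmetric subset of $\Delta$ to $\R^n$ is \emph{symmetric} if
\[ f(t)\in V_J\quad\text{and}\quad f(\pi t)=\pi f(t) \]
for all shifts $\pi:J\to J'$ and all $t\in\Delta_J$ in its domain.

The vertices of $\Delta$ are colored by $[n]$. Let $P$ be a simplicial complex with colored vertices, such that no simplex contains a color twice. Its \emph{standard chromatic subdivision} $\Ch P$ has a vertex $(v,\sigma)$, of the same color as $v$, for every simplex $\sigma$ of $P$ and every vertex $v$ of $\sigma$. Vertices $(v_i,\sigma_i)$ span a simplex if the $v_i$ are distinct, the $\sigma_i$ are totally ordered by inclusion, and $v_i\in\sigma_j$ implies $\sigma_i\subseteq\sigma_j$. This is a subdivision of $P$, natural for color-preserving simplicial maps, and for finite $P$ the mesh of $\Ch^rP$ tends to zero \cite{HKR14}. The facets of $\Ch^r\Delta$ are the executions of $r$ rounds of immediate snapshots, and its vertices are the views of the processes.

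\begin{Def}\label{def:solvable}
A task is \emph{solvable} if for some $r$ there is a symmetric labelling of the vertices of $\Ch^r\Delta$ by output values, such that the $n$ labels of every facet form an allowed output.
\end{Def}

By the computability theorem of Herlihy and Shavit, this is equivalent to the existence of a wait-free comparison-based read/write algorithm (\cite{HS99}; see also \cite{BG97,HKR14}). We only work with Definition \ref{def:solvable}.

For $a,b\geq1$, the \emph{$(a,b)$-splitting task} has the output values $-$ and $+$. An output is allowed if it contains at least $a$ minus signs and at least $b$ plus signs. The more general form of our main result is:

\begin{Theorem}\label{thm:strong}
If the $(a,b)$-splitting task for $n$ processes is solvable, then
\[ \min(a,b)\leq n-q(n). \]
The converse holds whenever $n\geq 14(a+b)$.
\end{Theorem}

\subsection{Running one group after another}
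We use the following known result.

\begin{Theorem}[Casta\~neda--Rajsbaum \cite{CR10}; see also \cite{AP16}]\label{thm:cr}
If $n$ is a prime power, then every symmetric labelling of $\Ch^r\Delta$ by two values is constant on the vertices of some facet.
\end{Theorem}

\begin{Lemma}\label{lem:group}
Let a symmetric labelling of $\Ch^r\Delta$ by two values be given. Let $q$ be a prime power, let $0\leq j\leq n-q$, and let $\sigma$ be a facet of $\Ch^r\Delta_{[j]}$. Then $\sigma$ extends to a facet of $\Ch^r\Delta_{[j+q]}$ whose $q$ new vertices have the same label.
\end{Lemma}
\begin{proof}
Let $I=\{j+1,\dots,j+q\}$. Consider the executions in which, in every round, the processes in $[j]$ act as prescribed by $\sigma$ before any process in $I$ acts. They form a subcomplex $\sigma*\Ch^r\Delta_I$ of $\Ch^r\Delta_{[j+q]}$. Explicitly, let $\sigma_i$ be the facet of $\Ch^i\Delta_{[j]}$ that contains $\sigma$. Then $\sigma_{i+1}*\Ch^{i+1}\Delta_I$ embeds in $\Ch(\sigma_i*\Ch^i\Delta_I)$ through the map $(v,\tau)\mapsto(v,\sigma_i\cup\tau)$ on the second factor.

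A shift between subsets of $I$ remains a shift when it is extended by the identity of $[j]$. So the induced labelling of $\Ch^r\Delta_I$ is symmetric, and Theorem \ref{thm:cr} applies to it.
\end{proof}

For $q=q(n)$ and $j=n-q$, the lemma gives a facet on which one of the two values occurs at most $n-q(n)$ times. This proves the first part of Theorem \ref{thm:strong}.

\subsection{A continuous criterion}
We call a vector \emph{split} if it has at least $a$ negative and at least $b$ positive entries. A continuous symmetric map $G:\Delta\to\R^n$ with split values solves the task: on a fine subdivision, process $i$ outputs the sign of $G_i$. We need to allow a singular set on which $G$ is not split. The next proof adapts the perturbation arguments of \cite{HS99,BG97} to this situation.

\begin{Prop}\label{prop:criterion}
Let $G:\Delta\to\R^n$ be continuous and symmetric, and let $X\subseteq\Delta$ be closed and symmetric. Assume:
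\begin{enumerate}[(i)]
\item $G(t)$ is split for $t\notin X$, and it has a zero entry for $t\in X$.
\item For every non-empty $D\subseteq[n]$, the set
\[ Z_D=\{t\in X\mid G_i(t)=0\text{ for all }i\in D\} \]
is semi-algebraic, and $\dim(Z_D\cap\Delta_J)\leq|J|-|D|-1$ for all $J\supseteq D$. Here the empty set has dimension $-1$.
\end{enumerate}
Then the $(a,b)$-splitting task is solvable.
\end{Prop}
\begin{proof}
We label vertices in stages. The data at stage $k$ consist of a complex $P=\Ch^r\Delta$, a symmetric labelling of some of its vertices, and a continuous map $\varphi:U\to\Delta$, where $U$ is the full subcomplex on the unlabelled vertices. The map $\varphi$ sends $U\cap\Delta_J$ into $\Delta_J$ and commutes with shifts. A facet of $P$ is \emph{finished} if it has at least $a$ labels $-$ and at least $b$ labels $+$. We require:
\begin{enumerate}[(A)]
\item If a simplex $\sigma$ of $P$ has a labelled vertex of color $i$, then $G_i$ is non-zero on $\varphi(\sigma\cap U)$, and its sign there is the label.
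\item Every unfinished facet has at least $k$ labelled vertices and at least one unlabelled vertex.
\end{enumerate}
At stage $0$ we take $P=U=\Delta$ and $\varphi=\mathrm{id}$. At stage $n$ all facets are finished, and labelling the remaining vertices by $+$ solves the task. We pass from stage $k$ to stage $k+1$ in three steps.

\emph{General position.} We perturb $\varphi$ so that $\varphi(\tau)\cap Z_D=\emptyset$ for every simplex $\tau$ of $U$, where $D$ is the set of colors of $\tau$. This is done by induction on $\dim\tau$. The boundary of $\tau$ already avoids the closed set $Z_D$, since $Z_D\subseteq Z_{D'}$ for $D'\subseteq D$. If $J$ is the carrier of $\tau$, then $D\subseteq J$ and
\[ \dim\tau+\dim(Z_D\cap\Delta_J)\leq|J|-2<\dim\Delta_J. \]
So an arbitrarily small perturbation inside $\Delta_J$, relative to $\partial\tau$, avoids $Z_D$. We choose it for the simplices whose carrier is an initial segment $[j]$, and transport it by shifts. Small perturbations extend over the higher simplices because the faces of $\Delta$ are convex. Property (A) is an open condition, so it is preserved.

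Let $\sigma$ be an unfinished facet, and let $D$ be the set of colors of $\sigma\cap U$. Suppose that $G_i(t)=0$ for some $t\in\varphi(\sigma\cap U)$ and all $i\in D$. Then $t\notin X$, so $G(t)$ is split. By (A) the facet would be finished. By compactness there is therefore an $\varepsilon>0$ such that
\begin{equation}\label{eq:eps}
\max_{i\in D}|G_i|\geq 2\varepsilon\quad\text{on }\varphi(\sigma\cap U)
\end{equation}
for all unfinished facets $\sigma$.

\emph{Subdivision.} We replace $P$ by $\Ch P$ and give $(v,\sigma)$ the label of $v$, if there is one. The new unlabelled subcomplex maps to $\Ch U$ by $(v,\sigma)\mapsto(v,\sigma\cap U)$. The new $\varphi$ is the composite of this simplicial map with the old $\varphi$. A new facet has the same labels as the old facet containing it, and the image of its unlabelled part lies in the old image. So (A), (B) and \eqref{eq:eps} are preserved. The mesh of the iterated subdivisions of $U$ tends to zero. After repeating this step we may thus assume that $G\circ\varphi$ varies by less than $\varepsilon$ on each simplex of $U$.

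\emph{Labelling.} Each vertex $v$ of $U$ with $|G_i(\varphi(v))|\geq\varepsilon$, where $i$ is the color of $v$, now receives the label $\sgn G_i(\varphi(v))$. We restrict $\varphi$ to the subcomplex that remains unlabelled. The labelling is symmetric and satisfies (A). By \eqref{eq:eps}, every unfinished facet $\sigma$ gains a label. Moreover, all labels of $\sigma$ agree with the signs of $G(t)$, for any $t$ in the image of its previously unlabelled part. If $\sigma$ is now fully labelled, then $G(t)$ has no zero entry. So it is split, and $\sigma$ is finished. This gives (B) for $k+1$.
\end{proof}

\section{Proof of solvability}\label{sec:proof}
We now prove the second part of Theorem \ref{thm:strong}. After exchanging the two output values if necessary, we assume throughout this section that
\[ a\leq n-q(n)\quad\text{and}\quad n\geq14(a+b). \]
We put $c=a+b-2$ and $K=6c+3$. Then
\begin{equation}\label{eq:numbers}
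K+b\leq n/2,\qquad K+c<n-2c,\qquad a\leq n/4.
\end{equation}

\subsection{Geometric idea}
Let
\[ Y=\{S\subseteq[n]\mid a\leq|S|\leq n/2\}. \]
Suppose that the processes in some $S\in Y$ carry a tag. Then the task is trivial, since the tagged processes can output $-$ and the others $+$. We will see that there are integers $y_s$ with $\sum_{S\in Y}y_{|S|}=1$. The affine combination of the tagged solutions with these coefficients is formally symmetric.

Two things are needed to give this combination a meaning. On small faces of $\Delta$ we are outside the stable range, so there all tagged solutions must agree. We therefore let a process output $-$ as long as it sees few others, and use its tag only afterwards. This change of behavior creates singularities. The second requirement is that the singular set, and the values taken on it, do not depend on $S$. On its complement the spaces of admissible values are highly connected, and the combination can be formed.

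We use the following terminology. A family of maps $f^S:\Delta\to\R^n$, indexed by $S\in Y$, is \emph{symmetric} if
\[ f^S(t)\in V_J\quad\text{and}\quad f^{S'}(\pi t)=\pi f^S(t) \]
whenever $\pi:J\to J'$ is a shift, $t\in\Delta_J$ and $\pi(S\cap J)=S'\cap J'$. In particular, $f^S(t)$ depends on $S$ only through $S\cap\supp t$.

Write $x_{(1)}\leq\dots\leq x_{(n)}$ for the ordered entries of $x\in\R^n$, and let
\[ \md(x)=\tfrac12\bigl(x_{(a)}+x_{(n-b+1)}\bigr). \]
We call $x$ \emph{degenerate} if $x_{(a)}=x_{(n-b+1)}$. In this case at most $a-1$ entries lie below $\md(x)$ and at most $b-1$ lie above it, so at least $n-c$ entries are equal. If $x$ is not degenerate, subtracting $\md(x)$ from all entries gives a split vector. Finally, $C$ denotes the closed cone of vectors with at most $a-1$ negative and at most $b-1$ positive entries. It consists of the degenerate vectors with $\md(x)=0$.

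\subsection{Tagged solutions}\label{sec:tagged}
For $t\in\Delta$ let $\theta_i=\sum_{l<i}t_l$. The numbers $\theta_i$ with $i\in\supp t$ are pairwise distinct. For $S\in Y$ put
\[ R_S(z)=1+\frac1{10}\sum_{l\in S}\frac{t_l}{1+\theta_l+z}\quad\text{and}\quad w_i=t_i\,R_S(\theta_i). \]
Let $\lambda=\lambda_S(t)$ be twice the $(K+1)$-st largest of the numbers $w_i$ with $i\notin S$. We define $F^S:\Delta\to\R^n$ by
\[ F^S_i(t)=\begin{cases} t_i\,\dfrac{\lambda-w_i}{\lambda+w_i}&\text{if }i\notin S\text{ and }t_i>0,\\[2mm] -t_i&\text{otherwise.}\end{cases} \]
These maps are semi-algebraic, and they are continuous because $|F_i^S(t)|\leq t_i$. They form a symmetric family. If $\lambda=0$, then $F^S(t)=-t$. This applies in particular when $|\supp t|\leq K$. Let $X_S$ be the closed set $(F^S)^{-1}(C)$.

\begin{Lemma}\label{lem:singular}
If $t\notin X_S$, then $F^S(t)$ is not degenerate. If $t\in X_S$, then $|\supp t|\leq K+c$.
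\end{Lemma}
\begin{proof}
At most $K$ indices $i\notin S$ satisfy $w_i>\lambda/2$. So at least $n-|S|-K\geq b$ entries of $x=F^S(t)$ are non-negative. Also, the at least $a$ entries indexed by $S$ are non-positive. Hence $x_{(a)}\leq0\leq x_{(n-b+1)}$, and $x$ can only be degenerate if it lies in $C$.

Now let $t\in X_S$. If $\lambda=0$, then $|\supp t|\leq a-1$. If $\lambda>0$, every $i\in\supp t$ with $x_i=0$ satisfies $i\notin S$ and $w_i=\lambda>\lambda/2$. There are at most $K$ such indices, and $x$ has at most $c$ non-zero entries.
\end{proof}

\begin{Lemma}\label{lem:dimension}
For $D\subseteq J$, the set of $t\in\Delta_J$ with $F_i^S(t)=0$ for all $i\in D$ has dimension at most $|J|-|D|-1$.
\end{Lemma}
\begin{proof}
We work on the open face of points with a fixed support $I\subseteq J$. We claim that
\[ t\longmapsto(\log w_i)_{i\in I}\in\R^I/\R(1,\dots,1) \]
is a local diffeomorphism there. Let $v\neq0$ be a tangent vector, and put $u_i=v_i/t_i$ and $M=\max|u_i|$. Since $\sum t_iu_i=0$, we have $\max u_i-\min u_i\geq M$. We also have $\sum|v_i|\leq M$, so the derivative of each $\theta_i$ along $v$ is at most $M$ in absolute value. It follows that the derivative of $R_S(\theta_i)$ is at most $3M/10$ in absolute value. Since $R_S(\theta_i)\geq1$, the derivative of $\log w_i$ differs from $u_i$ by at most $3M/10$. So these derivatives are not all equal, which proves the claim.

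If $D\cap I$ is empty, the open face itself has dimension at most $|J|-|D|-1$. Otherwise, at a point of our set we have $w_i=\lambda>0$ for all $i\in D\cap I$. Moreover, $\lambda=2w_l$ for some $l\in I\setminus D$. For each $l$, the equations $w_i=2w_l$ with $i\in D\cap I$ are independent by the claim. They define a set of dimension at most $|I\setminus D|-1\leq|J|-|D|-1$.
\end{proof}

The factors $R_S$ serve to keep the singular sets for different tags apart:

\begin{Lemma}\label{lem:apart}
Let $t\in X_{S'}$, and assume that $F^S(t)\neq F^{S'}(t)$. Then $F^S(t)$ has more than $2c$ non-zero entries, and no $n-2c$ of its entries are equal.
\end{Lemma}
\begin{proof}
Let $I=\supp t$. The assumption implies that $|I|>K$ and $S\cap I\neq S'\cap I$. Suppose that $F^S(t)$ has at most $2c$ non-zero entries. The vector $F^{S'}(t)$ has at most $c$. Therefore $|(S\cup S')\cap I|\leq3c$, and both vectors vanish at no fewer than $|I|-3c>3c$ indices $i\in I$. For these indices,
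\[ t_iR_S(\theta_i)=\lambda_S>0\quad\text{and}\quad t_iR_{S'}(\theta_i)=\lambda_{S'}>0. \]
So the rational function $\lambda_{S'}R_S(z)-\lambda_SR_{S'}(z)$ has more than $3c$ zeros. Over the common denominator its numerator has degree at most $3c$, so it vanishes identically. But it has a pole at $-1-\theta_l$ for each $l\in I$ that lies in exactly one of $S$ and $S'$. This contradiction proves the first statement.

It follows that the value $0$ occurs fewer than $n-2c$ times. Any other value occurs at most $|I|\leq K+c<n-2c$ times, by Lemma \ref{lem:singular} and \eqref{eq:numbers}.
\end{proof}

\subsection{A common singular set}\label{sec:common}
Let $X=\bigcup_{S\in Y}X_S$. By Lemma \ref{lem:apart}, the maps $F^S$ and $F^{S'}$ agree on $X_S\cap X_{S'}$. So the restrictions $F^S|_{X_S}$ glue to a continuous map
\[ H:X\to C. \]
Since $Y$ is invariant under all permutations of $[n]$, both $X$ and $H$ are symmetric.

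We extend $H$ to a continuous symmetric map $\oH:\Delta\to C$ with $\supp\oH(t)\subseteq\supp t$. By induction on $j$, this amounts to extending a map into $C\cap\R^{[j]}$ from the closed set $\partial\Delta_{[j]}\cup(X\cap\Delta_{[j]})$ to $\Delta_{[j]}$. The target is a contractible polyhedron and hence an absolute retract, so the extension exists.

Let $\overline\Delta$ be the quotient of $\Delta$ by all shifts. It is a $\Delta$-complex with one simplex in each dimension below $n$, and hence a compact polyhedron. The distance to the image of $X$ in $\overline\Delta$ gives a continuous symmetric function $\delta:\Delta\to[0,\infty)$ that vanishes exactly on $X$. If $X$ is empty, we take $\delta=1$.

\begin{Prop}\label{prop:tagged}
There is a symmetric family of continuous maps $G^S:\Delta\to\R^n$ such that:
\begin{enumerate}[(i)]
\item $G^S=H$ on $X$.
\item $G^S(t)$ is split for $t\notin X$.
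\item If $t\notin X$ and $|\supp t|\leq K$, then $G_i^S(t)>0$ for all $i\notin\supp t$.
\end{enumerate}
\end{Prop}
\begin{proof}
Let $\rho_S(t)$ be the distance from $F^S(t)$ to the closed set of vectors that have $n-2c$ equal entries. Define $\widetilde F^S$ to be $H$ on $X$, and
\[ \widetilde F^S=\frac{\delta F^S+\rho_S\oH}{\delta+\rho_S}\quad\text{on }\Delta\setminus X. \]
This map is continuous at the points of $X_S$, because $F^S$ and $\oH$ agree there. It is continuous at the other points of $X$, because there $\rho_S>0$ by Lemma \ref{lem:apart}.

Let $t\notin X$. If $\rho_S(t)=0$, then $\widetilde F^S(t)=F^S(t)$ is not degenerate by Lemma \ref{lem:singular}. If $\rho_S(t)>0$, we use that $\widetilde F^S(t)$ differs from a positive multiple of $F^S(t)$ in at most $c$ entries. So it does not have $n-c$ equal entries, and again it is not degenerate. Hence
\[ G^S=\widetilde F^S-\md(\widetilde F^S)\cdot(1,\dots,1) \]
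is a symmetric family that satisfies (i) and (ii).

If in addition $|\supp t|\leq K$, then $F^S(t)=-t$, so $x=\widetilde F^S(t)$ has at most $b-1$ positive entries. Thus $x_{(a)}<x_{(n-b+1)}\leq0$ and $\md(x)<0$. Since $x$ vanishes outside $\supp t$, this gives (iii).
\end{proof}

\subsection{Spaces of admissible vectors}\label{sec:admissible}
Let $B=\Delta\setminus X$, and let
\[ d(t)=2\max_{S\in Y}\|G^S(t)-\oH(t)\|. \]
This function is continuous and symmetric, and it vanishes on $X$. It is positive on $B$, since no vector in $C$ is split.

We choose a symmetric locally finite triangulation of $B$ in which every $B\cap\Delta_J$ is a subcomplex, and such that $\oH/d$ varies by less than $1/2$ on each simplex. To obtain it, note that $\Delta\to\overline\Delta$ is a non-degenerate simplicial map on the second barycentric subdivisions. The image $\overline B$ of $B$ is open in $\overline\Delta$. It therefore has arbitrarily fine locally finite triangulations whose simplices lie linearly in those of the second subdivision. We pull back such a triangulation.

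For a closed simplex $\sigma$ of $B$ with carrier $J$, put
\[ A_\sigma^-=\{i\mid\oH_i<-d/2\text{ on }\sigma\},\qquad A_\sigma^+=\{i\mid\oH_i>d/2\text{ on }\sigma\}. \]
These are disjoint subsets of $J$, with $|A_\sigma^-|\leq a-1$ and $|A_\sigma^+|\leq b-1$.

\begin{Def}
The space $T(\sigma)$ consists of the split vectors $x\in V_J$ that are negative on $A_\sigma^-$ and positive on $A_\sigma^+$. If $|J|\leq K$, we also require that $x$ is positive outside $J$. A \emph{section} is a continuous map $x:B\to\R^n$ with $x(\sigma)\subseteq T(\sigma)$ for all $\sigma$.
\end{Def}

If $\tau$ is a face of $\sigma$, then $T(\tau)\subseteq T(\sigma)$. By Proposition \ref{prop:tagged} and the choice of $d$, each $G^S$ restricts to a section. In particular, no $T(\sigma)$ is empty.

\begin{Lemma}\label{lem:section}
If a symmetric section exists, then the $(a,b)$-splitting task is solvable.
\end{Lemma}
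\begin{proof}
Given a symmetric section $x$, define $G=H$ on $X$ and
\[ G_i=\sgn(\oH_i)\cdot\max\bigl(|\oH_i|-d,\,0\bigr)+d\,\frac{x_i}{\|x\|}\quad\text{on }B. \]
This map is symmetric. It is continuous, since $\|G-\oH\|\leq2d$. Suppose that the first summand is non-zero at a point of $\sigma$. Then $|\oH_i/d|>1$ at this point, so $i$ lies in $A_\sigma^-$ or $A_\sigma^+$, according to the sign of $\oH_i$. Hence the two summands have the same sign. It follows that $G_i$ and $x_i$ have the same sign everywhere on $B$, so $G$ is split on $B$.

On $X$ the values of $G$ have at most $c<n$ non-zero entries. Moreover,
\[ Z_D=\bigcup_{S\in Y}\{t\in X_S\mid F_i^S(t)=0\text{ for all }i\in D\}. \]
This set is semi-algebraic, and Lemma \ref{lem:dimension} gives the dimension bounds. So Proposition \ref{prop:criterion} applies.
\end{proof}

\begin{Lemma}\label{lem:connected}
Let $\sigma$ have carrier $J$, and let $j=|J|$. If $j\leq K$, then $T(\sigma)$ is contractible. If $j>K$, then $T(\sigma)$ is $(j-c-3)$-connected.
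\end{Lemma}
\begin{proof}
Let $j\leq K$, and let $y$ be the vector that is $-1$ on $J\setminus A_\sigma^+$ and $+1$ elsewhere. Along the segment from any $x\in T(\sigma)$ to $y$, the negative entries stay negative. The entries in $A_\sigma^+$ and the $n-j\geq b$ entries outside $J$ stay positive. So $T(\sigma)$ is star-shaped.

Let $j>K$, and put $a'=a-|A_\sigma^-|\geq1$ and $b'=b-|A_\sigma^+|\geq1$. Let $W$ be the space obtained from $V_J$ by deleting the coordinates in $A_\sigma^-\cup A_\sigma^+$. Then $T(\sigma)$ is the product of an open orthant with the set $T'$ of vectors in $W$ that have at least $a'$ negative and at least $b'$ positive entries.

Consider the projection $W\to W/\R(1,\dots,1)$. The vector $x-\mu(1,\dots,1)$ lies in $T'$ exactly when $\mu$ is strictly between the $a'$-th smallest and the $b'$-th largest entry of $x$. These two entries depend continuously on $x$. So $T'$ is homotopy equivalent to its image under the projection. Every point outside this image is represented by a vector with at most $a'+b'-2$ non-zero entries. The complement of the image is therefore a closed polyhedral cone of codimension at least
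\[ (j-|A_\sigma^-|-|A_\sigma^+|-1)-(a'+b'-2)=j-c-1. \]
The claim follows by general position.
\end{proof}

\subsection{Averaging over the sphere spectrum}\label{sec:average}
The assumption $a\leq n-q(n)$ enters only through the next lemma. Greatest common divisors of this kind are studied in \cite{JOS85}.

\begin{Lemma}\label{lem:gcd}
There are integers $y_s$, for $a\leq s\leq n/2$, with $\sum_sy_s\binom ns=1$.
\end{Lemma}
\begin{proof}
For every prime $p$ we need an $s$ in this range with $p\nmid\binom ns$. Let $e$ be the leading digit of $n$ in base $p$, so that $ep^i\leq n<(e+1)p^i$. If $e=1$, then $p^i$ is a prime power, and we take $s=n-p^i$. It satisfies $a\leq n-q(n)\leq s<n/2$. If $e\geq2$, we take $s=\lfloor e/2\rfloor p^i$. Since $\lfloor e/2\rfloor\geq(e+1)/4$, it satisfies $a\leq n/4\leq s\leq n/2$. In both cases no digit of $s$ exceeds the corresponding digit of $n$, so $p\nmid\binom ns$ by Lucas' theorem.
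\end{proof}

Let $\cI$ be the category with objects $[0]=\emptyset,[1],\dots,[n]$ and with the order-preserving injections as morphisms. The sets
\[ Y(j)=\{S\cap[j]\mid S\in Y\}=\bigl\{S\subseteq[j]\ \big|\ |S|\leq n/2,\ j-|S|\leq n-a\bigr\} \]
form a functor on $\cI^{op}$, with maps given by taking preimages. From now on, diagrams of spaces and spectra, and transformations between them, are understood in the homotopy coherent ($\infty$-categorical) sense. We write $\Sph$ for the sphere spectrum and for constant diagrams with this value.

\begin{Prop}\label{prop:average}
The augmentation $\Sigma^\infty_+Y(-)\to\Sph$ has a section as a map of $\cI^{op}$-diagrams of spectra.
\end{Prop}
\begin{proof}
For a functor $E$ from $\cI^{op}$ to finite sets, put
\[ L(E)=\holim_{\cI^{op}}\Sigma^\infty_+E\quad\text{and}\quad L_\Z(E)=\lim_{\cI^{op}}\Z[E]. \]
There is a natural map $h_E:\pi_0L(E)\to L_\Z(E)$. Since $\cI$ has an initial object, $L(*)\simeq\Sph$. So we need an element of $\pi_0L(Y(-))$ that maps to $1\in\pi_0L(*)$.

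Let $E_i(j)$ be the set of subsets of $[j]$ with at most $i$ elements. We claim that $L(E_i)$ is connective and that $h_{E_i}$ is an isomorphism, for $-1\leq i\leq n$. This is clear for $i=-1$. The cofiber of $\Sigma^\infty_+E_{i-1}\to\Sigma^\infty_+E_i$ has one summand $\Sph$ at $[j]$ for each $i$-element subset of $[j]$. An injection acts by projecting onto the summands of the subsets that lie in its image. Finite sums of spectra are products, so the cofiber is
\[ [j]\longmapsto\prod_{\cI([i],[j])}\Sph, \]
the right Kan extension of $\Sph$ from the object $[i]$. Its homotopy limit is $\Sph$. In the same way, the limit of $\Z[E_i]/\Z[E_{i-1}]$ is $\Z$. By induction $L(E_i)$ is connective, and we obtain a map of exact sequences
\[ \begin{array}{ccccccccc}
&&\pi_0L(E_{i-1})&\to&\pi_0L(E_i)&\to&\Z&\to&0\\
&&\downarrow{\scriptstyle\cong}&&\downarrow&&\|\\
0&\to&L_\Z(E_{i-1})&\to&L_\Z(E_i)&\to&\Z.
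\end{array} \]
A diagram chase shows that the middle map is an isomorphism. This proves the claim.

Now let $E=E_n$ and $E'=E_{\lfloor n/2\rfloor}$, and let $E''(j)$ consist of the $S\subseteq[j]$ with $j-|S|\leq n-a$. Taking complements identifies $E''$ with $E_{n-a}$. So $h_E$, $h_{E'}$ and $h_{E''}$ are isomorphisms. We have $E'\cap E''=Y(-)$, and $E'\cup E''=E$ because $a\leq n/2$. The resulting square of suspension spectra is a homotopy pushout and hence a homotopy pullback. Therefore
\[ \pi_0L(Y(-))\to\pi_0L(E')\oplus\pi_0L(E'')\to\pi_0L(E) \]
is exact, where the second map is the difference.

Take the integers $y_s$ of Lemma \ref{lem:gcd}. The element $\sum_{S\in Y}y_{|S|}[S]$ of $\Z[Y]$ is invariant under all permutations of $[n]$. So its restriction along an injection $[j]\to[n]$ does not depend on the injection, and it defines an element of $L_\Z(Y(-))$ of augmentation $1$. Its images in $L_\Z(E')$ and $L_\Z(E'')$ correspond to elements of $\pi_0L(E')$ and $\pi_0L(E'')$ that agree in $\pi_0L(E)$. By exactness they come from an element of $\pi_0L(Y(-))$. This element has augmentation $1$, as can be read off in $L_\Z(E)$.
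\end{proof}

\subsection{Construction of a symmetric section}
Let $\cP$ be the poset of simplices of $\overline B$. Each of them has a unique lift $\sigma$ to $B$ whose carrier is an initial segment $[j_\sigma]$, and we identify it with this lift. The carrier of a face of $\sigma$ is a subset of $[j_\sigma]$, so $\sigma\mapsto[j_\sigma]$ is a functor $\cP\to\cI$. Shifts and inclusions make $\sigma\mapsto T(\sigma)$ a functor on $\cP$.

For any functor $\Phi$ from $\cP$ to topological spaces, the Bousfield--Kan homotopy limit is the space of compatible families of maps $\sigma\to\Phi(\sigma)$. Indeed, the nerve of the poset of faces of $\sigma$ is its barycentric subdivision. We use three consequences of this description:
\begin{enumerate}[(a)]
\item $\holim_\cP T$ is the space of symmetric sections.
\item The symmetric family $(G^S)$ is a point of $\holim_{\sigma\in\cP}\Map(Y(j_\sigma),T(\sigma))$.
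\item If every $\Phi(\sigma)$ is non-empty and $(\dim\sigma-1)$-connected, then $\holim_\cP\Phi$ is non-empty. This follows by induction over the skeleta of $\overline B$. It also holds for coherent diagrams, since these can be rectified.
\end{enumerate}

For a space $N$, let $Q^1N$ be the space of sections of the augmentation $\Sigma^\infty_+N\to\Sph$. Equivalently, it is the homotopy fiber of $\Omega^\infty\Sigma^\infty_+N\to\Omega^\infty\Sph$ over $1$. There is a natural map $\eta:N\to Q^1N$. A choice of basepoint identifies it with the stabilization map $N\to\Omega^\infty\Sigma^\infty N$. By the Freudenthal suspension theorem, its homotopy fibers are $2r$-connected if $N$ is $r$-connected and $r\geq1$.

Fix a section as in Proposition \ref{prop:average}. It sends a map $f:Y(j)\to N$ to the point
\[ \Sph\longrightarrow\Sigma^\infty_+Y(j)\xrightarrow{\ \Sigma^\infty_+f\ }\Sigma^\infty_+N \]
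of $Q^1N$, naturally in $[j]$ and in $N$. This defines a map of $\cP$-diagrams
\[ \Map(Y(j_\sigma),T(\sigma))\longrightarrow Q^1T(\sigma). \]
Applying it to the point in (b) gives a point $\xi$ of $\holim_\cP Q^1T$.

Let $\Phi$ be the diagram of homotopy fibers of $\eta:T\to Q^1T$ over $\xi$, and write $j=j_\sigma$. We apply Lemma \ref{lem:connected}. If $j\leq K$, then $\Phi(\sigma)$ is contractible. If $j>K$, then $\Phi(\sigma)$ is $2(j-c-3)$-connected, and $j\geq6c+4$ implies
\[ 2(j-c-3)\geq j-2\geq\dim\sigma-1. \]
By (c), the space $\holim_\cP\Phi$ is non-empty. It maps to $\holim_\cP T$, so by (a) there is a symmetric section. Lemma \ref{lem:section} now completes the proof of Theorem \ref{thm:strong}.\qed

\section{Examples}\label{sec:examples}
In the balanced case, the size condition in Theorem \ref{thm:strong} is automatic once $n$ is not too small.

\begin{proof}[Proof of Theorem \ref{thm:main}]
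The task of $k$-weak symmetry breaking is trivial for $k=0$, and it is $(k,k)$-splitting for $k\geq1$. By Theorem \ref{thm:strong} it suffices to show that $28(n-p)\leq n$ for $n\geq400$, where $p$ is the largest prime that is at most $n$.

The record gaps $14,18,20,22,34,36$ between consecutive primes first occur after $113$, $523$, $887$, $1129$, $1327$ and $9551$, respectively \cite{YP89}. So $n-p$ is at most $13$ for $n<523$, at most $17$ for $n<887$, at most $19$ for $n<1129$, and at most $33$ for $n<9551$. This gives the inequality for $400\leq n<9551$. For larger $n$ we use Dusart's theorem \cite{Dus98}: for $x\geq3275$ there is a prime in the interval $(x,\,x+x/(2\log^2x)]$. For $x=27n/28$ this interval lies below $n$.
\end{proof}

\begin{Example}
The table shows the largest $k$ for which $k$-weak symmetry breaking is solvable.
\[ \renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c|c|c}
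n&528&529&540&906&907&1000&1360\\ \hline
q(n)&523&23^2&23^2&887&907&997&11^3\\ \hline
k&5&0&11&19&0&3&29
\end{array} \]
From $n=400$ on, each additional process raises this number by one, except that it drops to zero at every prime power.
\end{Example}

\begin{Example}[Unequal groups]
Within the range of Theorem \ref{thm:strong}, only the smaller of the two bounds matters. For $n=1000$, the $(3,68)$-splitting task is solvable, while the $(4,4)$-splitting task is not.
\end{Example}

\begin{Example}[Comparison with renaming]
In renaming with $M$ names, the processes must choose distinct outputs in $[M]$. Renaming with $2n-2k$ names solves $k$-weak symmetry breaking, by dividing the names into two halves. For $k=1$ the two tasks are equivalent \cite{GRH06}. This equivalence fails for every $k\geq2$.

Indeed, let $n\geq400$ satisfy $n-q(n)=k$. There are infinitely many such $n$, since the prime powers have density zero. Then $k$-weak symmetry breaking is solvable. Suppose that renaming with $2n-2k=2q(n)$ names were solvable, and fix an execution of the first $k$ processes. At most $2q(n)-2$ names remain unused. Divide all names into two classes, each containing at most $q(n)-1$ unused names. By Lemma \ref{lem:group}, the other $q(n)$ processes can all end up in the same class. Then two processes have the same name, a contradiction.
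\end{Example}

\section{More than two output values}\label{sec:slot}
In this last section we apply Lemma \ref{lem:group} several times in succession. This relates the slot tasks to additive decompositions of $n$.

\begin{Prop}\label{prop:slot}
Let $n=j+q_1+\dots+q_g$, where $j\geq0$ and the $q_i$ are prime powers. If the $m$-slot task for $n$ processes is solvable, then $m<j+2^g$.
\end{Prop}
\begin{proof}
Suppose that $m\geq j+2^g$, and consider any symmetric labelling of $\Ch^r\Delta$ by $m$ values. We construct facets $\sigma_i$ of $\Ch^r\Delta_{[j+q_1+\dots+q_i]}$ that miss at least $2^{g-i}$ values. For $\sigma_0$ we can take any facet of $\Ch^r\Delta_{[j]}$.

Given $\sigma_{i-1}$, choose two disjoint sets $M$ and $M'$, each consisting of $2^{g-i}$ values that it misses. Membership of the label in $M$ is a symmetric labelling by two values. By Lemma \ref{lem:group}, we can extend $\sigma_{i-1}$ by $q_i$ vertices whose labels either all lie in $M$ or all lie outside $M$. The resulting facet $\sigma_i$ misses $M'$ in the first case and $M$ in the second. Finally, $\sigma_g$ is a facet of $\Ch^r\Delta$ that misses a value. So the labelling does not solve the task.
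\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slot}]
We may assume that $n\geq m\geq9$. By Helfgott's theorem \cite{Hel13}, every odd number greater than $5$ is a sum of three primes. So Proposition \ref{prop:slot} applies with $g=3$ and $j\in\{0,1\}$, and solvability would imply $m\leq8$.
\end{proof}

The even numbers that are not a sum of two primes have density zero \cite{MV75}. Taking $g=2$, we obtain:

\begin{Cor}
Outside a set of $n$ of density zero, the $m$-slot task is unsolvable for all $m\geq4$ if $n$ is even, and for all $m\geq5$ if $n$ is odd.
\end{Cor}

We do not know whether the $3$-slot task is solvable for any $n$.

\end{document}
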